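\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title[Recovering quantum graph spectrum by counting degrees]
{Recovering quantum graph spectrum by counting vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Rohleder bounds, in terms of the cyclomatic number, the part of an
eigenspace of a Schr\"odinger operator on a compact metric graph which is missed
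by the Titchmarsh--Weyl function on a set of boundary vertices. We give a short,
elementary proof. The residue of the Titchmarsh--Weyl function is computed from
Cramer's rule and Green's identity, and the bound is obtained by summing vertex
degrees. The argument covers integrable potentials and $\delta$-type matching
conditions, and it applies to any nonempty set of observed vertices. It also
yields Rohleder's non-resonance criterion for recovering full multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

In inverse problems for quantum graphs one usually has access to only some of the
vertices; see the monographs~\cite{BK13,K24} for background. Let $A$ be a
Schr\"odinger operator on a finite, compact, connected metric graph~$G$. The
measurements on a vertex set $B$ are described by the Titchmarsh--Weyl
function~$M_B$. For standard matching conditions it is given by
\begin{align*}
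 M_B (\mu) \big( \partial_\nu f |_B \big) = f |_B ,
\end{align*}
where $f$ is continuous, solves $-f'' + q f = \mu f$ on the edges, and satisfies
the matching conditions outside~$B$. Eigenfunctions which vanish on $B$ do not
contribute to the poles of~$M_B$, so some spectral information may be lost.
Rohleder~\cite[Theorem~3.5]{R15} bounded this loss. He showed that for a nonempty
subset $B$ of the boundary $\partial G$ and each $\lambda \in \R$
\begin{align}\label{eq:intro}
 0 \leq \dim \ker (A - \lambda) - \rank \Res_\lambda M_B
   \leq \max \big\{ 2 \cyc (G) + |\partial G| - |B| - 1, \, 0 \big\},
\end{align}
where $\cyc (G)$ is the cyclomatic number. In particular, each eigenvalue whose
multiplicity exceeds the right-hand side is a pole of~$M_B$.

This note gives a simpler proof of that theorem. As in~\cite{R15}, we first
identify the difference in~\eqref{eq:intro} with the dimension of the space of
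eigenfunctions vanishing on~$B$, and then estimate this dimension. Both parts are
done differently.

For the first part, \cite{R15} derives a representation of $M_B$ through the
resolvent of~$A$, modelled on the theory of abstract Weyl functions, and then
determines the range of the residue by means of the spectral projection. We use
neither the resolvent nor the spectral theorem. By Cramer's rule the solution of
the boundary value problem is meromorphic in~$\mu$, and a single Green identity
gives the order of its pole together with its residue; see
Proposition~\ref{prop:residue}.

For the second part, \cite{R15} removes the vertices of degree two, treats trees
by following paths and by an induction over $|\partial G| - |B|$, treats one cycle
by splitting a vertex, and then runs a second induction over $\cyc (G)$. In our
proof of Theorem~\ref{thm:main} no cycle is cut, and trees are not a separate case.
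The point is that an eigenfunction which vanishes on one edge at a vertex of
degree $d \geq 2$ vanishes on all edges there once $d - 2$ further derivatives are
zero. We discard the pendant edges on which vanishing is already forced by~$B$ and
add up these numbers $d - 2$ over the rest of the graph. Since the degrees sum to
twice the number of edges, this gives~\eqref{eq:intro}. Loops and vertices of
degree two, with or without a $\delta$-interaction, need no special attention, and
$B$ may contain interior vertices. The same observation gives the second main
result of~\cite{R15} in a few lines; see Theorem~\ref{thm:resonance}.

Let us indicate what is owed to earlier work. The theorems, the division of the
proof into two parts, and the use of unique continuation across a vertex come
from~\cite{R15}. We know of no other proof of~\eqref{eq:intro}; the later
paper~\cite{KR18}, which determines the loss exactly for the Laplacian and
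large~$B$, relies on the arguments of~\cite{R15}. The residue formula itself is
not new. It is implicit in~\cite[Proposition~2.4]{R15} and can be read off from
the eigenfunction expansions of Titchmarsh--Weyl functions in~\cite{K21,K24}.
Bounds for the dimension of the whole eigenspace are due to Kac and
Pivovarchik~\cite{KP11}, whose proof inspired the second induction in~\cite{R15};
see also~\cite{DKP16,S20}. Our count is a metric graph version of the zero forcing
method for matrices~\cite{AIM08}, in a greedy form similar to that
of~\cite{CP15}; for a bound on zero forcing numbers in terms of cycles and pendant
vertices see~\cite{WWZ20}. None of these results is used below. The only fact we
quote is the basic theorem on linear initial value problems, stated in the next
section.

\section{Schr\"odinger operators on metric graphs and the residue of the
Titchmarsh--Weyl function}\label{sec:prelim}

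In this section we introduce the setting and compute the residue. Let $G$ be a
finite, compact metric graph with edges $I_j = [0, L_j]$, $j = 1, \dots, r$, and
with $s$ vertices. Each vertex $v$ is a class of endpoints of edges, and its
degree $\deg (v)$ is the number of endpoints in the class. Loops and multiple
edges are allowed. The vertices of degree one form the boundary~$\partial G$. A
function $f$ on $G$ is a family of functions $f_j : I_j \to \C$, and
$(\cdot, \cdot)$ denotes the inner product of $L^2 (G) = \bigoplus_j L^2 (I_j)$,
linear in the first entry.

Fix real-valued potentials $q_j \in L^1 (I_j)$ and a real number $\alpha_v$ for
each vertex~$v$. Solutions of
\begin{align}\label{eq:ode}
 - f_j'' + q_j f_j = \mu f_j \quad \text{a.e.\ on } I_j
\end{align}
are understood to be $C^1$-functions with absolutely continuous derivative. We use
the following standard consequence of Picard iteration; see,
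e.g.,~\cite[Chapter~2]{Z05}. For any prescribed value and derivative at an endpoint
of $I_j$ the equation~\eqref{eq:ode} has exactly one solution, and for fixed
initial data this solution is an entire function of $\mu$ with values
in~$C^1 (I_j)$.

Let $\cS_\mu$ be the space of functions which solve~\eqref{eq:ode} on every edge
and are continuous on~$G$, that is, have a single value $f (v)$ at each
vertex~$v$. We put
\begin{align*}
 \partial_\nu f (v) = \sum_{I_j \text{ ends at } v} f_j' (L_j)
   - \sum_{I_j \text{ starts at } v} f_j' (0),
 \qquad \Gamma f (v) = \partial_\nu f (v) - \alpha_v f (v).
\end{align*}
The operator $A_\alpha$ in $L^2 (G)$ acts as $- \frac{d^2}{d x^2} + q_j$ on $I_j$,
subject to continuity and the $\delta$-type conditions $\Gamma f = 0$; standard
conditions correspond to $\alpha = 0$. All we need to know about it is that
\begin{align*}
 \ker (A_\alpha - \mu) = \{ f \in \cS_\mu : \Gamma f = 0 \}.
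\end{align*}
For $f \in \cS_\mu$ and $g \in \ker (A_\alpha - \lambda)$, integration by parts and
$\partial_\nu g (v) = \alpha_v g (v)$ give Green's identity
\begin{align}\label{eq:green}
 (\overline \lambda - \mu) (f, g)
 = \sum_{j = 1}^r \int_{I_j} \big( f_j'' \overline{g_j} - f_j \overline{g_j''} \big) \, d x
 = \sum_v \Gamma f (v) \, \overline{g (v)}.
\end{align}
Taking $f = g$ and $\mu = \lambda$ shows that all eigenvalues are real.

Now let $B$ be a nonempty set of vertices. We extend each $h \in \C^B$ by zero to
the other vertices.

\begin{lemma}\label{lem:cramer}
Let $h \in \C^B$. If $\mu \in \C$ is not an eigenvalue of $A_\alpha$, there is a
unique $u_\mu \in \cS_\mu$ with $\Gamma u_\mu = h$. The map $\mu \mapsto u_\mu$ is
meromorphic on $\C$ with values in $\bigoplus_j C^1 (I_j)$.
\end{lemma}

\begin{proof}
Parametrize the solutions of~\eqref{eq:ode} by their $2 r$ initial values
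$f_j (0)$, $f_j' (0)$. Continuity amounts to
$\sum_v (\deg (v) - 1) = 2 r - s$ linear equations for these unknowns, and
$\Gamma f = h$ to $s$ more. This is a square system whose coefficients are entire
in~$\mu$. Its determinant vanishes exactly at the eigenvalues of $A_\alpha$, hence
not identically, and Cramer's rule gives both assertions.
\end{proof}

\begin{definition}
The {\em Titchmarsh--Weyl function} of $A_\alpha$ on $B$ is the meromorphic matrix
function given by $M_{B, \alpha} (\mu) h = u_\mu |_B$ for $h \in \C^B$.
\end{definition}

This agrees with~\cite[Definition~2.3]{R15}. For $\lambda \in \R$ consider the
restriction map
\begin{align*}
 \gamma_\lambda : \ker (A_\alpha - \lambda) \to \C^B, \qquad \gamma_\lambda f = f |_B,
\end{align*}
between finite-dimensional Hilbert spaces, and its adjoint~$\gamma_\lambda^*$.

\begin{proposition}\label{prop:residue}
At each $\lambda \in \R$ the function $M_{B, \alpha}$ has at most a simple pole,
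and $\Res_\lambda M_{B, \alpha} = - \gamma_\lambda \gamma_\lambda^*$. Consequently,
\begin{align}\label{eq:rank}
 \dim \ker (A_\alpha - \lambda)
 = \rank \Res_\lambda M_{B, \alpha} + \dim \ker \gamma_\lambda .
\end{align}
\end{proposition}

\begin{proof}
Fix $h \in \C^B$. By Lemma~\ref{lem:cramer} there is a least integer $k \geq 1$
for which
\begin{align*}
 w = \lim_{\mu \to \lambda} (\lambda - \mu)^k u_\mu
\end{align*}
exists in $\bigoplus_j C^1 (I_j)$. Since solutions depend continuously on $\mu$ and
on their initial data, $w \in \cS_\lambda$. Moreover
$\Gamma w = \lim (\lambda - \mu)^k h = 0$, so $w \in \ker (A_\alpha - \lambda)$.
Green's identity~\eqref{eq:green} with $f = u_\mu$ gives
\begin{align*}
 (w, g) = \lim_{\mu \to \lambda} (\lambda - \mu)^{k - 1} (h, \gamma_\lambda g)_{\C^B},
 \qquad g \in \ker (A_\alpha - \lambda).
\end{align*}
If $k > 1$, the choice $g = w$ yields $w = 0$, which contradicts the minimality
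of~$k$. So $k = 1$, and the last identity says that $w = \gamma_\lambda^* h$.
Restricting to $B$ we obtain
$(\lambda - \mu) M_{B, \alpha} (\mu) h \to \gamma_\lambda \gamma_\lambda^* h$.
Finally, \eqref{eq:rank} holds because
$\rank \gamma_\lambda \gamma_\lambda^* = \rank \gamma_\lambda$.
\end{proof}

\section{Recovering eigenvalues of high multiplicity}\label{sec:main}

In this section we prove the main theorem. It remains to estimate
$\dim \ker \gamma_\lambda$, and for this we need only one property of
eigenfunctions.

\begin{lemma}\label{lem:rule}
Let $f \in \ker (A_\alpha - \lambda)$ and let $v$ be a vertex with $f (v) = 0$. If
$f'$ vanishes at all but at most one of the endpoints in $v$, then $f$ vanishes
identically on every edge attached to~$v$.
\end{lemma}

\begin{proof}
As $\partial_\nu f (v) = \alpha_v f (v) = 0$, the remaining derivative vanishes
too. So $f$ has zero initial data on every edge attached to~$v$.
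\end{proof}

The {\em cyclomatic number} of a connected graph $G$ with $r$ edges and $s$
vertices is $\cyc (G) = r - s + 1$. As the degrees sum to $2 r$, it satisfies
\begin{align}\label{eq:degrees}
 \sum_v \big( \deg (v) - 2 \big) = 2 \cyc (G) - 2 .
\end{align}

\begin{theorem}\label{thm:main}
Let $G$ be a finite, compact, connected metric graph, let $B$ be a nonempty set of
vertices, and let $A_\alpha$ and $M_{B, \alpha}$ be as in
Section~\ref{sec:prelim}. Put
\begin{align*}
 N = 2 \cyc (G) + |\partial G \setminus B| - 1 .
\end{align*}
Then the following statements are true for every $\lambda \in \R$.
\begin{enumerate}
 \item[(i)] If $M_{B, \alpha}$ has a pole at $\lambda$, then $\lambda$ is an
 eigenvalue of~$A_\alpha$.
 \item[(ii)] If $\lambda$ is an eigenvalue of $A_\alpha$ of multiplicity greater
 than $N$, then $M_{B, \alpha}$ has a pole at~$\lambda$.
 \item[(iii)] $\rank \Res_\lambda M_{B, \alpha} \leq \dim \ker (A_\alpha - \lambda)
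 \leq \rank \Res_\lambda M_{B, \alpha} + \max \{ N, 0 \}$.
\end{enumerate}
\end{theorem}

For $B \subset \partial G$ this is exactly~\cite[Theorem~3.5]{R15}. Indeed, then
$|\partial G \setminus B| = |\partial G| - |B|$, and $N$ is negative only if $G$
is a tree and $B = \partial G$, in which case (iii) is an equality.

\begin{proof}
By Proposition~\ref{prop:residue}, $\lambda$ is a pole if and only if
$\rank \Res_\lambda M_{B, \alpha} > 0$. In view of~\eqref{eq:rank}, all three
statements therefore follow from
\begin{align}\label{eq:goal}
 \dim \ker \gamma_\lambda \leq \max \{ N, 0 \}.
\end{align}
To prove this, fix a vertex $b \in B$.

{\bf Step 1.} We prune the graph. As long as the current graph has a vertex
$v \neq b$ of degree one which is not in $\partial G \setminus B$, delete $v$ and
its edge. Every $f \in \ker \gamma_\lambda$ vanishes on every deleted edge. Indeed,
suppose this holds for the edges deleted before~$v$. Either one of them is attached
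to~$v$, or $v \in \partial G$ and hence $v \in B$. In both cases $f (v) = 0$, and
Lemma~\ref{lem:rule} applies at~$v$.

Each deletion removes one edge and one vertex and keeps the graph connected. We
thus arrive at a connected graph $H$ containing $b$ with
\begin{align}\label{eq:H}
 \cyc (H) = \cyc (G), \qquad
 \partial H \setminus \{ b \} \subset \partial G \setminus B .
\end{align}
If $H$ has no edges, then $\ker \gamma_\lambda = \{ 0 \}$ and we are done. So
assume that it has one.

{\bf Step 2.} We count. List the vertices of $H$ as $v_1 = b, v_2, \dots, v_n$ so
that each $v_i$ with $i \geq 2$ is joined to an earlier vertex by an edge $e_i$
of~$H$. Let $d_i \geq 1$ be the degree of $v_i$ in~$H$. Among the endpoints of the
edges of~$H$, mark $d_1 - 1$ at~$v_1$, and for $i \geq 2$ mark
$\max \{ d_i - 2, 0 \}$ at $v_i$ which do not belong to~$e_i$.
By~\eqref{eq:degrees} for $H$ and by~\eqref{eq:H}, the number of marks is
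\begin{align*}
 1 + \sum_{i = 1}^n (d_i - 2) + |\partial H \setminus \{ b \}|
 = 2 \cyc (H) - 1 + |\partial H \setminus \{ b \}| \leq N .
\end{align*}
Suppose that $f \in \ker \gamma_\lambda$ has zero derivative at all marked
endpoints. By Step~1, $f$ vanishes outside~$H$. Since $f (b) = 0$,
Lemma~\ref{lem:rule} shows that $f$ vanishes on all edges at~$v_1$. If $f$ vanishes
on all edges at $v_1, \dots, v_{i - 1}$, then it vanishes on~$e_i$. Hence
$f (v_i) = 0$, at most one derivative at $v_i$ is not yet known to be zero, and the
lemma applies at $v_i$ as well. Thus $f = 0$. So the derivatives at the marked
endpoints define an injective linear map on $\ker \gamma_\lambda$, which
proves~\eqref{eq:goal}.
\end{proof}

The bound is attained for all values of $\cyc (G)$ and $|\partial G \setminus B|$
with $N \geq 0$. This is shown by the following variant
of~\cite[Example~3.7]{R15}; similar graphs occur in~\cite{S20}.

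\begin{example}
Let $k, c \geq 0$ with $k + c \geq 1$. Take a star with $m \geq 1$ edges of
length~$1$, whose outer vertices form~$B$, and $k + c$ edges of length $\pi / 2$.
Attach a loop of length $2 \pi$ to the outer vertices of $c$ of the latter edges.
Then $N = 2 c + k - 1$. Let the potentials and $\alpha$ be zero, parametrize the
edges of the star from its centre, and let $f \in \ker (A_0 - 1)$. The loops
contribute nothing to $\partial_\nu f$, since all solutions are $2 \pi$-periodic.
So $f' (\pi / 2) = 0$ and $f = a_i \sin x$ on the $i$-th edge of length~$\pi / 2$.
In particular $f$ vanishes at the centre, and hence on the edges of length~$1$,
because $\cos 1 \neq 0$. The only constraint is $\sum_i a_i = 0$, and each loop
carries one more free multiple of $\sin x$. Therefore $\dim \ker (A_0 - 1) = N$,
while $\gamma_1 = 0$ and $M_{B, 0}$ has no pole at~$1$.
\end{example}

The case $N \leq 0$ of the theorem contains~\cite[Corollary~3.9]{R15}.

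\begin{corollary}
If $G$ is a tree and $B$ omits at most one boundary vertex, then the poles of
$M_{B, \alpha}$ are exactly the eigenvalues of~$A_\alpha$, and the rank of each
residue equals the multiplicity.
\end{corollary}

\section{Recovering full multiplicities from a larger vertex set}

In this section we deduce~\cite[Theorem~4.5]{R15} from Lemma~\ref{lem:rule}. Here
$G$ need not be connected. We first recall the terminology of~\cite{R15}.

\begin{definition}
The {\em core} of $G$ is its largest subgraph without vertices of degree one. A
vertex is a {\em proper core vertex} if every edge attached to it lies in the core.
A real number $\lambda$ is a {\em resonance} if $G$ has a cycle on each edge of
which~\eqref{eq:ode} with $\mu = \lambda$ has a nontrivial solution vanishing at
both endpoints.
\end{definition}

\begin{theorem}\label{thm:resonance}
Let $G$ be a finite, compact metric graph, and suppose that $B$ contains
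$\partial G$ and all proper core vertices. If $\lambda \in \R$ is not a resonance,
then
\begin{align*}
 \dim \ker (A_\alpha - \lambda) = \rank \Res_\lambda M_{B, \alpha}.
\end{align*}
In particular, such a $\lambda$ is an eigenvalue of $A_\alpha$ precisely when it is
a pole of~$M_{B, \alpha}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:residue} it suffices to show that
$\ker \gamma_\lambda = \{ 0 \}$. Suppose that $0 \neq f \in \ker \gamma_\lambda$,
and let $H$ consist of the edges on which $f$ is not identically zero. A vertex $v$
of degree one in $H$ would lie in $\partial G \subset B$ or on an edge outside~$H$.
Then $f (v) = 0$, and by Lemma~\ref{lem:rule} $f$ would vanish on the edge of $H$
at~$v$, which is absurd. So $H$ has no vertex of degree one. It therefore contains
a cycle and is contained in the core. Each vertex of $G$ either is a proper core
vertex, and so lies in~$B$, or lies on an edge outside the core, where $f = 0$.
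Thus $f$ vanishes at all vertices, and any cycle of $H$ shows that $\lambda$ is a
resonance, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM08} AIM Minimum Rank -- Special Graphs Work Group, {\it Zero forcing
sets and the minimum rank of graphs}, Linear Algebra Appl.\ 428 (2008), 1628--1648.

\bibitem{BK13} G.~Berkolaiko and P.~Kuchment, Introduction to Quantum Graphs,
Mathematical Surveys and Monographs 186, American Mathematical Society,
Providence, RI, 2013.

\bibitem{CP15} Y.~Caro and R.~Pepper, {\it Dynamic approach to $k$-forcing},
Theory Appl.\ Graphs 2 (2015), no.~2, Article~2.

\bibitem{DKP16} A.\,T.~Diab, B.\,K.~Kaldybekova, and O.\,M.~Penkin, {\it On the
multiplicity of eigenvalues of the Sturm--Liouville problem on graphs}, Math.\
Notes 99 (2016), 492--502.

\bibitem{KP11} I.~Kac and V.~Pivovarchik, {\it On multiplicity of a quantum graph
spectrum}, J.\ Phys.\ A 44 (2011), 105301.

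\bibitem{KR18} C.~K\"uhn and J.~Rohleder, {\it Visibility of quantum graph spectrum
from the vertices}, J.\ Phys.\ A 51 (2018), 095204; arXiv:1602.03394.

\bibitem{K21} P.~Kurasov, {\it Always detectable eigenfunctions on metric graphs},
arXiv:2112.04233.

\bibitem{K24} P.~Kurasov, Spectral Geometry of Graphs, Operator Theory: Advances
and Applications 293, Birkh\"auser, Berlin, 2024.

\bibitem{R15} J.~Rohleder, {\it Recovering quantum graph spectrum from vertex
data}, J.\ Phys.\ A 48 (2015), 165202; arXiv:1411.3835.

\bibitem{S20} A.~Serio, {\it On extremal eigenvalues of the graph Laplacian},
arXiv:2008.01542.

\bibitem{WWZ20} X.~Wang, D.~Wong, and Y.~Zhang, {\it Zero forcing number of a graph
in terms of the number of pendant vertices}, Linear Multilinear Algebra 68 (2020),
1424--1433.

\bibitem{Z05} A.~Zettl, Sturm--Liouville Theory, Mathematical Surveys and
Monographs 121, American Mathematical Society, Providence, RI, 2005.

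\end{thebibliography}

\end{document}
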